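\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}
\newcommand{\A}{\mathbb A}\newcommand{\C}{\mathbb C}\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}\newcommand{\PP}{\mathbb P}\newcommand{\Sc}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\ov}{\overline}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\h}{h}\DeclareMathOperator{\m}{m}
\DeclareMathOperator{\MI}{MI}\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\NP}{NP}\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\covol}{covol}
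\DeclareMathOperator{\vol}{vol}

\title[Toric complete intersections]{Arithmetic geometry of toric complete intersections.\\ Roof functions, small points and error terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the formula of Burgos Gil, Philippon and Sombra for the height of a toric variety to the intersection of any number of hypersurfaces translated by algebraic points of small height. The height of this intersection equals an adelic sum of mixed integrals up to an error $O(h^{1/2-\eps}+\delta^{-1+\eps})$. Here $h$ is the height of the translating point and $\delta$ is the length of the shortest multiplicative relation among its coordinates. The toric metrics are arbitrary semipositive ones, and both exponents are optimal.

The same error term holds for the fibres of any family of subvarieties parameterized by a torus. We also determine the degenerate configurations of Newton polytopes for which the main term has to be corrected.
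\end{abstract}

\maketitle

\section*{Introduction}

Much of the geometry of a system of Laurent polynomial equations is encoded in its Newton polytopes. The basic instance is the theorem of Bernstein, Kushnirenko and Khovanskii, which counts the solutions of a general square system by a mixed volume \cite{Ber}. To make a given system general in this sense, it is enough to move each of its hypersurfaces by a general point of the torus.

Let $K$ be a number field, $\T\simeq\G_m^n$ a split torus with character lattice $M$, and $X$ a proper toric variety with torus $\T$. Let $f=(f_1,\dots,f_k)$ be nonzero elements of $K[M]$, with $k\le n$, and let $t=(t_1,\dots,t_k)\in\T^k(\ov K)$. When the hypersurfaces $f_i(t_ix)=0$ meet properly, we write $Z(t^*f)$ for the closure in $X$ of their intersection cycle. For general $t$, and nef toric divisors $D_i$ with polytopes $\Delta_i$,
\[
\deg_{D_1,\dots,D_{n-k}}(Z(t^*f))=\MV_M(\Delta_1,\dots,\Delta_{n-k},\NP(f_1),\dots,\NP(f_k)),
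\]
where $\NP$ denotes the Newton polytope \cite[\S1]{GS24}. This text is about the corresponding statement for heights.

The case $k=0$ is the main theorem of Burgos Gil, Philippon and Sombra \cite[Theorem 5.2.5]{BPS}. A semipositive adelic toric divisor $\ov D$ amounts to a family of continuous concave functions $\vartheta_v$ on its polytope $\Delta$, the roof functions, indexed by the places of $K$ and almost all zero. Their formula and its mixed version read
\[
\h_{\ov D}(X)=(n+1)!\sum_vn_v\int_\Delta\vartheta_v\,d\vol_M,\qquad
\h_{\ov D_0,\dots,\ov D_n}(X)=\sum_vn_v\MI_M(\vartheta_{0,v},\dots,\vartheta_{n,v}).
\]
The role of the roof functions is played, for a Laurent polynomial $f_i$, by the Legendre-Fenchel duals $\rho_{f_i,v}^\vee$ of its Ronkin functions \cite{Gua}. Recall that $\rho_{f_i,v}(u)$ is the mean of $-\log|f_i|_v$ on the fibre of the valuation map over $u$.

We say that $f_1,\dots,f_k$ are \emph{independent} if $\dim(\sum_{i\in I}\NP(f_i))\ge\#I$ for all $I\subset\{1,\dots,k\}$. We denote by $\h(t)$ the Weil height of $t$, and by $\delta(t)$ the least length of a nontrivial character that takes the value $1$ at $t$. If there is no such character, we set $\delta(t)=\infty$.

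\begin{thm*}
Let $f_1,\dots,f_k$ be absolutely irreducible and independent, and let $\ov D_0,\dots,\ov D_{n-k}$ be semipositive adelic toric divisors on $X$. There is $c>0$ such that, for every $t\in\T^k(\ov K)$ with $\h(t)\le c$ and $\delta(t)\ge1/c$, the cycle $Z(t^*f)$ is defined and, for $0<\eps<1/2$,
\begin{multline*}
\h_{\ov D_0,\dots,\ov D_{n-k}}(Z(t^*f))=\sum_vn_v\MI_M(\vartheta_{0,v},\dots,\vartheta_{n-k,v},\rho^\vee_{f_1,v},\dots,\rho^\vee_{f_k,v})\\
+O_\eps\big(\h(t)^{1/2-\eps}+\delta(t)^{-1+\eps}\big).
\end{multline*}
The exponents $1/2$ and $1$ cannot be replaced by larger ones.
\end{thm*}

For a point with multiplicatively independent coordinates, the error is thus governed by the height alone. Arbitrary nonzero Laurent polynomials are covered by decomposing them into irreducible factors (Remark \ref{rem:general}). We do not know whether the factor $\h(t)^{-\eps}$ can be removed, and we have not made the constants explicit.

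\medskip
We now describe the context of this result. The formula of \cite{BPS} has been extended to non-discrete valuations \cite{GH} and to singular metrics \cite{Per,Ott}. These works concern the ambient toric variety. Gualdi obtained an exact formula for hypersurfaces \cite{Gua}, and Mart\'inez and Sombra gave upper bounds for the zeros of a system \cite{MS}.

In codimension two or more, the height is not determined by the Ronkin functions of the equations. Gualdi and Sombra conjectured that the sum of mixed integrals is its limit along strict sequences of torsion points, and proved this for $k=2$ \cite{GS25,GS24}. Destic, Hultberg and Szachniewicz treated every $k$ and all generic sequences of small points \cite{DHS}. These results give no rate of convergence. Lin obtained a rate $\delta(t)^{-\kappa}$, for some $\kappa>0$, for torsion translates of the line $1+x_1+x_2=0$ \cite{Lin}, building on \cite{DH}. Masser gave error terms for the heights of functions of one variable at small points \cite{Mas}. We know of no earlier estimate for complete intersections of higher codimension translated by points of positive height.

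The independence hypothesis does not appear in the main statements of the arXiv versions of \cite{GS24,DHS}. It cannot be omitted, even for the limit formula (Example \ref{exm:dep}).

The height of $Z(t^*f)$ is a sum of Galois averages of local functions. Quantitative forms of Bilu's equidistribution theorem, such as \cite{FR,DNS}, do not apply to these functions, for three reasons. They depend on several variables and are not smooth, they have logarithmic singularities, and infinitely many places contribute.

Our approach is to insert a torsion coset $Y$, defined by the short multiplicative relations of $t$, between the point and the whole torus. The passage from $t$ to $Y$ is made with auxiliary functions, and accounts for the exponent $1/2$. It is an effective version, uniform in $Y$, of the variational principle of Szpiro, Ullmo and Zhang \cite{SUZ} and Yuan \cite{Yua}. The passage from $Y$ to the torus uses the group structure, and accounts for the exponent $1$.

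\medskip
The text is organized as follows. In \S\ref{sec:local} we introduce the local height functions of a family, and show that toric metrics make them regular away from a hypersurface. In \S\ref{sec:coset} we construct $Y$ and deduce a zero estimate from a theorem of Amoroso and David. Section \ref{sec:equi} proves an equidistribution estimate for plurisubharmonic functions, and \S\ref{sec:gcd} bounds the contribution of the singularities at all places simultaneously. The theorem is proved in \S\ref{sec:global}, first for an arbitrary family (Theorem \ref{thm:family}) and then for complete intersections (Theorem \ref{thm:ci}). In \S\ref{sec:examples} we give the examples showing its optimality.

\section*{Conventions and notations}

We follow \cite{BPS} for metrics, measures and heights, and we use the following conventions.

\begin{itemize}
\item The field $K$ is enlarged whenever convenient, and is assumed totally imaginary. The places $w$ of a number field $K'$ have weights $n_w=[K'_w:\Q_w]/[K':\Q]$, so that all heights are absolute.
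\item We set $S=\G_m^m$, and $\Sc\subset S(\C)$ is its compact torus. Haar measures have mass $1$, and $\Z^m$ carries the Euclidean norm.
\item We write $\h(t)=\sum_i\h(t_i)$ and $\ell_v(t)=\max_i|\log|t_i|_v|$. For a function $u$ on $S(\ov K_v)$, we write $u[t]$ for its average over the $K$-conjugates of $t$. Thus $\sum_vn_v\ell_v[t]\le2\h(t)$.
\item For a vector of polynomials $P$ we set $|P(t)|_v=\max_i|P_i(t)|_v$. For finite $v$, $\|P\|_v$ is the Gauss norm.
\item For a closed subgroup $G\subset\Sc$, $\delta(G)$ is the least length of a nontrivial character that is trivial on $G$.
\item The notation $A\ll B$ means $A\le CB$. The constants $C$ may depend on the varieties, the metrics and $\eps$, but never on $t$.
\end{itemize}

We also use the standard fact that, for a nonzero complex polynomial $F$, there is $\alpha>0$ such that, for $0<\eta<1$,
\begin{equation*}\tag{$*$}
\vol\{x\in\Sc: |F(x)|<\eta\}\ll\eta^\alpha,\qquad\int_\Sc\log^+\frac{\eta}{|F|}\ll\eta^\alpha.
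\end{equation*}

\section{Local heights in a family}\label{sec:local}

In this section $X$ is smooth and projective, and $\ov D$ is a semipositive adelic toric divisor with $D$ very ample. We embed $X$ in a projective space by the lattice points of the polytope of $D$. Let $W\subset\T\times S$ be a geometrically irreducible closed subvariety of dimension $m+d$ that dominates $S$. When the fibre over $t$ has dimension $d$, we denote by $W_t$ the closure in $X$ of its cycle.

We fix the following data.
\begin{itemize}
\item A Chow form $\Ch_t$ of the generic fibre, whose coefficients $C_\alpha(t)$ are polynomials without common factor.
\item A pair $P=(P_1,P_2)$ of nonzero coprime $K$-linear combinations of the $C_\alpha$.
\item For each set $I$ of $d+1$ coordinates of $\T$, a nonzero polynomial $\sum_\beta c_{I,\beta}(t)x_I^\beta$ vanishing on $W$.
\item A resolution $\widetilde W$ of the closure of $W$ in $X\times S$, in which the inverse image of $X\setminus\T$ is a normal crossings divisor.
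\end{itemize}
Let $F\in K[t]$ be a nonzero multiple of $t_1\cdots t_mP_1P_2$ and of all the nonzero $c_{I,\beta}$, and set $U=\{F\neq0\}$. Multiplying $F$ by a further factor, we assume that the following holds over $U$. The closure of $W$ is flat, with fibres $W_t$ and Chow forms $\Ch_t$. The variety $\widetilde W$ is smooth over $U$, its boundary has relative normal crossings, and its fibres map birationally to the $W_t$.

\begin{defn}
The \emph{local height function} of $W$ at a place $v$ is defined, for $t\in U(\ov K_v)$, by
\[
\Phi_v(t)=\h_{v,\ov D}(W_t;s_0,\dots,s_d)+\log|\Ch_t(s_0,\dots,s_d)|_v,
\]
where the $s_i$ are linear forms meeting $W_t$ properly.
\end{defn}

By \cite[Theorem 1.4.17(3)]{BPS} and the Poisson formula for Chow forms, $\Phi_v$ does not depend on the $s_i$. The product formula gives
\begin{equation}\label{eq:sum}
\h_{\ov D}(W_t)=\sum_vn_v\Phi_v[t]\qquad\text{for }t\in U(\ov K).
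\end{equation}
Moreover,
\begin{equation}\label{eq:chow}
\Phi_v=\log\max_\alpha|C_\alpha|_v+O(1),\quad\text{with no error term for almost all }v.
\end{equation}
For the canonical metric at a finite place and the Fubini-Study metric at an infinite one, this is the classical expression of heights by Chow forms \cite{Phi}, \cite[\S4.3]{BGS}. The general case follows because a change of metric alters $\Phi_v$ by at most $(d+1)\deg(W_t)$ times the distance between the two metrics \cite[Theorem 1.4.17(4)]{BPS}.

Let $\gamma\colon\A^1\to\A^m$ be a nonconstant affine map over $\ov K_v$ whose image meets $U$. Let $W_\gamma$ be the closure in $X\times\PP^1$ of the family induced over $\gamma^{-1}(U)$, and let $z$ be the coordinate of $\PP^1$.

\begin{lem}\label{lem:pot}
Let $\mu=c_1(\ov D)^{d+1}\wedge\delta_{W_\gamma}$. There is a measure $\nu$ of mass at most $\max_\alpha\deg C_\alpha$, which is the sum of $z_*\mu$ and of Dirac measures at roots of $F\circ\gamma$, such that for $y,y'\in\gamma^{-1}(U)$,
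\[
\Phi_v(\gamma(y'))-\Phi_v(\gamma(y))=\int\log\Big|\frac{z-y'}{z-y}\Big|_v\,d\nu.
\]
\end{lem}

\begin{proof}
Let $r$ be the greatest common divisor of the $C_\alpha\circ\gamma$, and take general linear forms $s=(s_0,\dots,s_d)$. The zero-cycle $Z=W_\gamma\cdot\dv(s_0)\cdots\dv(s_d)$ lies over $\A^1$, and $z_*Z$ is the divisor of the polynomial $p=\Ch_\gamma(s)/r$. In particular, $\mu$ has mass $\deg p$.

Regard $g=(z-y')/(z-y)$ as a section of the trivial metrized line bundle, and compute the local height of $W_\gamma$ for the sections $s_0,\dots,s_d,g$ by the recursion in \cite[Definition 1.4.11]{BPS}. Cutting first with $g$, we obtain
\[
\h_v(W_{\gamma(y')};s)-\h_v(W_{\gamma(y)};s)-\int\log|g|\,d\mu.
\]
Cutting last with $g$, we obtain $-\log|g(Z)|=-\log|p(y')/p(y)|$. These values agree by the symmetry of local heights. The lemma follows with $\nu=z_*\mu+\dv(r)$.
\end{proof}

In the next two proofs, the constants depend on the metric only through its distance to the canonical one. By uniform approximation, we can therefore suppose that the metric is smooth if $v$ is infinite. If $v$ is finite, we can suppose that a power of it is induced from the canonical metric of a projective space by a monomial map with coefficients \cite[Propositions 2.5.24 and 4.3.22]{BPS}.

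\begin{prop}\label{prop:finite}
Let $v$ be a finite place. For all $t,t'\in U(\ov K_v)$,
\[
\Phi_v(t')-\Phi_v(t)\ll\log^+\frac{\|F\|_v}{|F(t)|_v}+\ell_v(t)+\ell_v(t').
\]
In particular, $\Phi_v$ takes a constant value $\Phi_v^0$ on the points with $\ell_v(t)=0$ and $|F(t)|_v=\|F\|_v$.
\end{prop}

\begin{proof}
Suppose that $t\ne t'$, and set
\[
\gamma(z)=t+z(t'-t),\qquad\rho=\frac{|F(t)|}{\|F\|\max(1,|t|,|t'|)^{\deg F}}\le1.
\]
The polynomial $F\circ\gamma$ has no root in the disc $\{|z|<\rho\}$. We claim that $\nu$ has no mass in this disc. Granting this, Lemma \ref{lem:pot} with $y=0$ and $y'=1$ bounds the left-hand side by $\int\log^+(1/|z|)\,d\nu\ll\log(1/\rho)$, as required.

The measure $\mu$ is supported on the points $\xi$ associated to those components of the special fibre of a model of $W_\gamma$ on which the monomial map has an image of dimension $d+1$ \cite[Definition 1.3.15]{BPS}. At such a point, rescale the coordinates $x_i$ by constants of $\ov K_v$ so that $|x_i(\xi)|=1$. Their reductions then generate a field of transcendence degree $d+1$. Hence the reductions of the $x_i$, $i\in I$, are algebraically independent for some set $I$ of $d+1$ indices, and so
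\[
\Big|\sum_\beta c_{I,\beta}(t)x_I^\beta\Big|=\max_\beta\big|c_{I,\beta}(t)x_I^\beta\big|\qquad\text{at }\xi.
\]
Suppose that $|z(\xi)|<\rho$. Each nonzero $c_{I,\beta}\circ\gamma$ has no root in the disc, so $|c_{I,\beta}(\gamma(z))-c_{I,\beta}(t)|<|c_{I,\beta}(t)|$ at $\xi$. Together with the last equality, this contradicts the vanishing of $\sum_\beta c_{I,\beta}(\gamma(z))x_I^\beta$ on $W_\gamma$, proving the claim.
\end{proof}

For an infinite place we set $\Phi_v^0=\int_\Sc\Phi_v$.

\begin{prop}\label{prop:infinite}
Let $v$ be an infinite place. For every small enough $\eta>0$ there is a plurisubharmonic function $u$ on $\C^m$ with the following properties.
\begin{enumerate}
\item $2\log\eta\le u(z)\le C+C\log^+|z|$ for all $z$, and $u$ has Lipschitz constant at most $\eta^{-C}$ on the polydisc of radius $3$.
\item On $U(\C)$ we have
\[
0\le u-\Phi_v\ll\eta+\log(1/\eta)\big(\ell_v+\mathbf 1_{\{|F|<\eta\}}\big)+\log^+\frac{\eta}{|P|}.
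\]
\end{enumerate}
The constants do not depend on $\eta$.
\end{prop}

\begin{proof}
Consider a point of $\widetilde W$ over $t\in U(\C)$ and outside the boundary, and a unit vector at $t$. Among the tangent vectors $V$ at this point that lift the unit vector, choose one minimizing $\sum_i|(dx_i/x_i)(V)|^2$. Let $b(t)$ be the supremum of these minima over the fibre and over the unit vectors.

Locally on $\widetilde W$, the fields $\partial/\partial t_j$ lift to vector fields tangent to the boundary, on which the forms $dx_i/x_i$ take holomorphic values. Since $\widetilde W$ is proper over $U$, the function $b$ is locally bounded. It is also semialgebraic. Hence its supremum on $\{|t|\le3,\ |F(t)|\ge\eta/2\}$ is a finite semialgebraic function of $\eta$, and so it is at most $\eta^{-a}$ for some $a\ge1$ and all small $\eta$.

Let $\psi$ be the concave function on $\R^n$ that corresponds to the metric \cite[Theorem 4.8.1]{BPS}. It is Lipschitz, because its slopes lie in the polytope of $D$. Its convolution $\psi'$ with a smooth kernel of radius $\eta^2$ is concave, satisfies $|\psi'-\psi|\ll\eta^2$, and has Hessian $O(\eta^{-2})$. The corresponding local height function $\Phi'$ satisfies $|\Phi'-\Phi_v|\ll\eta^2$, and the corresponding curvature form $\theta$ satisfies $\theta(V,\ov V)\ll\eta^{-2}b(t)$ for the lifts $V$ chosen above.

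Now suppose that $\ell_v(t)\le\log2$ and $|F(t)|\ge\eta$, and let $\gamma$ parameterize a complex line through $t$ with unit speed. On a disc centred at $0$ of radius $\gg\eta$ we have $|F\circ\gamma|\ge\eta/2$, and hence $\Phi'\circ\gamma=O(\log(1/\eta))$ by \eqref{eq:chow}. By Lemma \ref{lem:pot}, the Laplacian of $\Phi'\circ\gamma$ on this disc is given by the integral of $\theta^{d+1}$ along the fibres. The determinant of a semipositive Hermitian matrix is at most a diagonal entry times the complementary minor. Therefore
\[
0\le\Delta(\Phi'\circ\gamma)\ll\eta^{-a-2}\int_{W_{\gamma(z)}}\theta^d\ll\eta^{-a-2}.
\]
The interior gradient estimate for the Laplacian then yields
\begin{equation}\label{eq:modulus}
|\Phi_v(t')-\Phi_v(t)|\ll\eta^2\qquad\text{whenever }|t'-t|\le\eta^{a+4}.
\end{equation}

The same argument applies on every compact subset of $U(\C)$, so $\Phi_v$ is continuous. It is plurisubharmonic by Lemma \ref{lem:pot}, and by \eqref{eq:chow} it extends to a plurisubharmonic function on $\C^m$. Let $u$ be the convolution of $\max(\Phi_v,2\log\eta)$ with a smooth radial kernel of radius $\eta^{a+4}$. Then (1) holds and $u\ge\Phi_v$. If $\ell_v(t)\le\log2$ and $|F(t)|\ge\eta$, the upper bound in (2) follows from \eqref{eq:modulus}. At the other points it follows from (1) and the inequality $\Phi_v\ge\log|P|-C$.
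\end{proof}

\section{The torsion coset associated to a small point}\label{sec:coset}

In this section we associate to a small point a torsion coset in which the point is generic, in a quantitative sense. We rely on the following theorem of Amoroso and David \cite{AD}; see also \cite{AV}.

\begin{thm}\label{thm:AD}
There are $c_1,\kappa>0$, depending only on $m$, with the following property. Let $g\ne0$ be a Laurent polynomial over $\Q$ whose exponents have length at most $r$, where $r\ge2$. Then every zero $t\in S(\ov\Q)$ of $g$ with $\h(t)\le c_1r^{-1}(\log r)^{-\kappa}$ lies on a torsion coset on which $g$ vanishes.
\end{thm}

Let $t\in S(\ov K)$ and $\Lambda=\{a\in\Z^m:t^a=1\}$. Let $\delta(t)=\lambda_1\le\lambda_2\le\cdots$ be the successive minima of $\Lambda$, with $\lambda_i=\infty$ beyond its rank, and choose independent vectors realizing them. For $0\le i\le\operatorname{rank}\Lambda$, let $L_i$ be the saturation in $\Z^m$ of the span of the first $i$ vectors, and set $\Lambda_i=\Lambda\cap L_i$. Evaluation at $t$ identifies $L_i/\Lambda_i$ with the group of roots of unity of some order $N_i$. Since $\covol(L_i)\ge1$,
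\[
N_i\le N_i\covol(L_i)=\covol(\Lambda_i)\le\lambda_1\cdots\lambda_i.
\]
The equations $y^a=t^a$, $a\in L_i$, define a torsion coset $Y_i$. We have $Y_0=S$, and the last $Y_i$ is the smallest torsion coset containing $t$.

\begin{lem}\label{lem:descent}
Let $g$, $r$ and $t$ be as in Theorem \ref{thm:AD}. If $\lambda_{j+1}\ge Cr\log r$, then $g$ vanishes on $Y_j$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:AD}, $g$ vanishes on the last $Y_i$. It is then enough to show that, if $g$ vanishes on $Y_i$ with $i>j$, it vanishes on $Y_{i-1}$.

Let $\varphi$ be Euler's function. The coset $Y_{i-1}$ contains $e=\varphi(N_i)/\varphi(N_{i-1})$ conjugates of $Y_i$ over $\Q$, and $g$ vanishes on all of them. They are level sets of a character $\chi$ generating $L_i/L_{i-1}$. Hence $g|_{Y_{i-1}}$ is divisible by a polynomial in $\chi$ with $e$ nonzero roots. If this restriction is not zero, its Newton polytope in $(\Z^m/L_{i-1})_\R$ contains a segment of length
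\[
e\,\frac{\covol(L_i)}{\covol(L_{i-1})}\ge\frac{\varphi(N_i)}{N_i}\,\frac{\covol(\Lambda_i)}{\covol(\Lambda_{i-1})}\gg\frac{\lambda_i}{\log\log\lambda_i}.
\]
The last step uses Minkowski's second theorem and $N_i\le\lambda_i^m$. This polytope has diameter at most $2r$, which is a contradiction if $C$ is large.
\end{proof}

Applying the lemma with $j=0$ to the norm of $F$ over $\Q$, we find $c>0$ such that
\begin{equation}\label{eq:inU}
\h(t)\le c\ \text{ and }\ \delta(t)\ge1/c\quad\Longrightarrow\quad t\in U.
\end{equation}

\medskip
We now set the notation for \S\ref{sec:equi} and \S\ref{sec:gcd}. Fix a small $\eps>0$, write $\delta=\delta(t)$, and suppose that
\[
\Theta=\min(\delta^2,1/\h(t))
\]
is large. This number is finite, since a point of height zero is torsion. One of the $m+1$ intervals $(\Theta^{1-(i+1)\eps},\Theta^{1-i\eps}]$, $0\le i\le m$, contains none of the successive minima. Let $R$ be its left endpoint, and set
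\begin{equation}\label{eq:R}
q=\lceil R^{1/2}\rceil,\qquad\cE=R^\eps(R^{-1/2}+\delta^{-1})\ll\h(t)^{1/2-(m+2)\eps}+\delta^{-1+2(m+2)\eps}.
\end{equation}
Note that $R\h(t)\le1$.

Let $j$ be the number of minima that are at most $R$, and write $Y=Y_j$, $L=L_j$ and $N=N_j$. Then $N\covol(L)\le R^m$. Choose a torsion point $\omega\in Y$ of order $N$ and set $K'=K(\mu_N)$. The functions $y\mapsto(y/\omega)^b$, for $b\in\Gamma=\Z^m/L$, form a basis of $K'[Y]$.

Choose orthonormal coordinates on $\Gamma_\R$ for the quotient norm, and let $B_r$ be the set of points of $\Gamma$ in the cube $[-r,r]^{m-j}$. Since $\Gamma$ is generated by vectors of length at most $1$, its covering radius is at most $m$. Hence $\#B_r=(2r+O(1))^{m-j}\covol(L)$. In particular, for $r\asymp R$,
\begin{equation}\label{eq:layer}
\#B_r\le R^C,\qquad\#B_{r+O(q)}=\#B_r\,(1+O(q/R)).
\end{equation}
Let $E_r\subset K'[Y]$ be the span of the functions indexed by $B_r$, with the norms for which they are orthonormal at every place $w$ of $K'$. For $y\in Y(\ov{K'_w})$ the vector $\log|y|_w$ is orthogonal to $L$. It follows that, for $g\in E_{2R}\otimes K'_w$,
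\begin{equation}\label{eq:eval}
|g(y)|_w\le\beta_w(y)\|g\|_w,\qquad\text{where}\quad
\beta_w=\begin{cases}R^Ce^{CR\ell_w}&\text{if }w\mid\infty,\\ e^{CR\ell_w}&\text{if }w\nmid\infty.\end{cases}
\end{equation}

The slope $\widehat\mu(V)$ of a Hermitian vector bundle $V$ over the integers of $K'$ is its normalized arithmetic degree divided by its rank. In the next statement, averages are taken over $K'$-conjugates.

\begin{prop}\label{prop:slope}
Let $V\subset E_{2R}$ be a nonzero subspace, equipped with a structure of Hermitian vector bundle with norms $\|\cdot\|'_w$. Suppose that, for some functions $a_w$ with $a_w[t]=0$ for almost all $w$, we have
\[
|g(y)|_w\le e^{a_w(y)}\beta_w(y)\|g\|'_w
\]
for all $g\in V$ and all conjugates $y$ of $t$. Then $\widehat\mu(V)\le\sum_wn_wa_w[t]+O(\log R)$.
\end{prop}

\begin{proof}
The rank of $V$, and the degree and the root discriminant of $K'$, are at most $R^C$. By Minkowski's first theorem, there is a nonzero $g\in V$ with
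\[
\sum_wn_w\log\|g\|'_w\le-\widehat\mu(V)+O(\log R).
\]
Since $R\h(t)\le1$, the statement follows from the product formula once we know that $g(t)\ne0$.

Suppose that $g(t)=0$. The norm of $g$ from $K'$ to $\Q(\mu_N)$ is a nonzero function on $Y$ that vanishes at $t$, with exponents in $B_{CR}$. The lattice $\Lambda_j$ has covering radius at most $mR$ in $L_\R$. Hence each of these exponents lifts to a vector of $\Z^m$ of length $O(R)$, and each element of $\mu_N$ is the value on $Y$ of a character in $L$ of length $O(R)$. This norm is therefore the restriction to $Y$ of a Laurent polynomial over $\Q$ with exponents of length $O(R)$. Since $\h(t)\le\Theta^{-\eps}/R$ and $\lambda_{j+1}>\Theta^\eps R$, Lemma \ref{lem:descent} shows that it vanishes on $Y$, a contradiction.
\end{proof}

\section{Equidistribution for plurisubharmonic functions}\label{sec:equi}

We keep the previous notation and fix an infinite place $v$. We will compare a Galois average first with an integral over $Y$, and then with an integral over $\Sc$.

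\begin{defn}
Fix $A\ge1$. A plurisubharmonic function $u$ on $\C^m$ is \emph{admissible} if
\[
-A\log R\le u(z)\le A\log R+A\log^+|z|
\]
for all $z$, and $u$ has Lipschitz constant at most $R^A$ on the polydisc of radius $3$. We denote by $u[Y]$ the average, over the $K$-conjugates $Y'$ of $Y$, of the Haar integral of $u$ on $Y'\cap\Sc$.
\end{defn}

The constants in this section may depend on $A$.

\begin{lem}\label{lem:group}
Let $u$ be admissible, $G\subset\Sc$ a closed subgroup, and $0<\delta_0\le\min(\delta(G),R)$. Then, for all $y\in\Sc$,
\[
\int_{yG}u=\int_\Sc u+O\big((\log R)^2/\delta_0\big).
\]
\end{lem}

\begin{proof}
Set $u_r(x)=\sup\{u(xe^\xi):\xi\in\C^m,\ |\xi_i|\le r\}$. This is an increasing convex function of $\log r$. We first show that, for $r\le1/4$,
\begin{equation}\label{eq:sup}
\int_\Sc u_r\le\int_\Sc u+Cr\log(1/r).
\end{equation}
For $m=1$, the function $u$ is a constant plus the logarithmic potential of a measure of mass at most $A$. The inequality then follows from the fact that the mean of $\log(1+2r/|z-a|)$ on the unit circle is $O(r\log(1/r))$, uniformly for $a\in\C$. In general we take the supremum one variable at a time. Each step preserves plurisubharmonicity and the coefficient $A$ of logarithmic growth.

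By the transference theorem in the geometry of numbers, every point of $\Sc$ is within angular distance $r=C/\delta_0$ of $G$. If $r>1/12$ the lemma is trivial. Otherwise, integrating over the cosets of $G$ gives
\[
\int_\Sc u\le\int_{yG}u_r\le\int_{yG}u_{2r}\le\int_\Sc u_{3r}\le\int_\Sc u+Cr\log(1/r).
\]
This contains the upper bound. For the lower bound, set $\rho=R^{-A-1}$. By the Lipschitz condition and by convexity, we have on $\Sc$
\[
u\ge u_\rho-C/R\ge u_r-\log_2(r/\rho)\,(u_{2r}-u_r)-C/R,
\]
and it remains to integrate this over $yG$.
\end{proof}

\begin{lem}\label{lem:YtoS}
If $u$ is admissible, then $u[Y]=\int_\Sc u+O(R^\eps/\delta)$.
\end{lem}

\begin{proof}
If $j=0$ there is nothing to prove, so we suppose that $\delta\le R$. Write $Y\cap\Sc=\omega H$. Let $f$ be the greatest common divisor of $N$ and the conductor of $K\cap\Q^{\rm ab}$. The conjugates of $Y$ correspond to the cosets $\omega^\sigma H$, where $\sigma$ runs over the units modulo $N$ in certain classes modulo $f$. We treat one such class, which has $\varphi(N)/\varphi(f)$ elements.

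We remove the condition that $\sigma$ is a unit by inclusion-exclusion over the squarefree divisors $e$ of $N$ that are prime to $f$. The term indexed by $e$ consists of $N/(fe)$ cosets of $H$, which together form a coset of $G_e=\langle\omega^{fe}\rangle H$. If a character $a$ is trivial on $G_e$, then $fea\in\Lambda$. Hence $\delta(G_e)\ge\delta/(fe)$. By Lemma \ref{lem:group}, the total error is
\[
\ll\frac{\varphi(f)}{\varphi(N)}\sum_{e\mid N}\frac N{fe}\cdot\frac{fe\,(\log R)^2}{\delta}\ll\frac{R^\eps}{\delta},
\]
because $N\le R^m$.
\end{proof}

For a continuous function $p\ge0$ on a compact torus, with $\log p$ integrable, and a finite set of characters $B$, let $T_B(p)$ be the matrix of the Hermitian form $\int|g|^2p$ on the span of $B$. We will use Szeg\H o's inequality
\begin{equation}\label{eq:szego}
\log\det T_B(p)\ge\#B\int\log p.
\end{equation}
To prove it, take an orthonormal basis of eigenvectors $g_i$. Jensen's inequality gives $\log\int|g_i|^2p\ge\int|g_i|^2\log p$, and $\sum_i|g_i|^2$ is the constant $\#B$.

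\begin{prop}\label{prop:equi}
If $u$ is admissible, then $u[t]=u[Y]+O(R^{-1/2}\log R)$. Consequently,
\[
u[t]=\int_\Sc u+O(\cE).
\]
\end{prop}

\begin{proof}
The second statement follows from the first and Lemma \ref{lem:YtoS}. For the first, we begin by approximating $qu$ with polynomials, following Demailly \cite{Dem}. Consider the Hilbert space of entire functions with
\[
\int_{\C^m}|g|^2e^{-2qu}(1+|z|^2)^{-m-2}<\infty.
\]
It contains the constants and consists of polynomials of degree $O(q)$. Let $G_1,\dots,G_s$ be an orthonormal basis and set $p=\sum_i|G_i|^2$. Then $p\ge R^{-Cq}$ everywhere, and the mean value inequality gives $\log p\ll q(\log R+\log^+|z|)$.

Let $z_0$ be in the polydisc of radius $2$, and set $\rho=R^{-A-1}$. On the ball of radius $\rho$ about $z_0$, the function $qu$ varies by $O(1)$. The mean value inequality on this ball gives $\log p(z_0)\le2qu(z_0)+O(\log R)$. For the opposite inequality, let $\chi$ be a cutoff function supported in this ball and equal to $1$ on the ball of half the radius. Solve $\bar\partial g=\bar\partial\chi$ with the weight $2qu+2m\log|z-z_0|$ by \cite[Theorem 4.4.2]{Hor}. Then $\chi-g$ is entire, takes the value $1$ at $z_0$, and has squared norm $\ll\rho^{-2}e^{-2qu(z_0)}$. Altogether,
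\[
\tfrac12\log p=qu+O\big((1+q\ell_v)\log R\big)\qquad\text{on }S(\C).
\]
It is thus enough to prove that
\begin{equation}\label{eq:goal}
(\log p)[t]=(\log p)[Y]+O(\log R).
\end{equation}

Let $w$ be a place of $K'$ over $v$, and restrict the $G_i$ and $p$ to the corresponding conjugate of $Y$. The exponents of the $G_i$ then lie in $B_{q'}$ for some $q'=O(q)$, and $\log p=O(q\log R)$ on $Y\cap\Sc$. We claim that, for $r=R+O(q)$,
\begin{equation}\label{eq:toep}
\frac1{\#B_r}\log\det T_{B_r}(p)=\int_{Y\cap\Sc}\log p+O(\log R).
\end{equation}
By \eqref{eq:szego}, only the upper bound has to be proved. Let $\Gamma'\subset\Gamma$ be generated by lattice points within distance $m$ of the coordinate vectors multiplied by $2r+2q'+m^2+1$. Then $B_{r+q'}$ injects into $\Gamma/\Gamma'$, and the group $\Omega$ dual to $\Gamma/\Gamma'$ has order $\#B_r(1+O(q/R))$. For $g\in E_r\otimes\C$ and $y\in Y\cap\Sc$, the integrals of $|g|^2$ and of $|g|^2p$ agree with their averages over $y\Omega$. Hence $T_{B_r}(p)$ is a compression of the diagonal matrix with entries $p(x)$, $x\in y\Omega$. By the interlacing of eigenvalues,
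\[
\log\det T_{B_r}(p)\le\sum_{x\in y\Omega}\log p(x)+C(\#\Omega-\#B_r)\,q\log R.
\]
Averaging over $y$ and using $q^2\ll R$, we obtain \eqref{eq:toep}.

We now apply Proposition \ref{prop:slope} twice to $V=E_R$, changing the standard norms only at the places over $v$.

First take the squared norm $\int|g|^2p=\sum_i\|gG_i\|^2$. By \eqref{eq:eval} applied to the $gG_i$, we can take $a_w=-\frac12\log p$. By \eqref{eq:toep}, the slope is $-\frac12n_v(\log p)[Y]+O(\log R)$. This gives the upper bound in \eqref{eq:goal}.

Next choose $\tau=R^{-Cq}$ with $\tau^2\le p$ everywhere, and take the quotient norm for the surjection
\[
\pi\colon(E_{R-q'}^{\,s}\oplus E_R)\otimes\C\longrightarrow E_R\otimes\C,\qquad(g_1,\dots,g_s,g_0)\longmapsto\sum_ig_iG_i+\tau g_0.
\]
By \eqref{eq:eval} and the Cauchy-Schwarz inequality, we can take $a_w=\frac12\log(2p)$. The Gram matrix of this norm is $(\pi\pi^*)^{-1}$. We have $\pi\pi^*\ge\tau^2$. Moreover, the compression of $\pi\pi^*$ to $E_{R-2q'}\otimes\C$ is at least $T_{B_{R-2q'}}(p)$, because multiplication by $\ov{G_i}$ maps this space into $E_{R-q'}\otimes\C$. Taking the Schur complement,
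\[
\det(\pi\pi^*)\ge\tau^{2(\#B_R-\#B_{R-2q'})}\det T_{B_{R-2q'}}(p).
\]
By \eqref{eq:layer} and \eqref{eq:toep}, the slope is at least $\frac12n_v(\log p)[Y]-O(\log R)$. This gives the lower bound in \eqref{eq:goal}.
\end{proof}

\section{Common divisors at small points}\label{sec:gcd}

In this section $P=(P_1,P_2)$ is any fixed pair of nonzero coprime polynomials over $K$, with $P(t)\ne0$. We set $\eta=R^{-A_0}$, where $A_0$ is a constant so large that the bounds $(*)$ for $P_1$ are $O(1/R)$.

For a point $x\in S(\ov K)$, we define
\[
f(x)=\sum_{v\nmid\infty}n_v\log\|P\|_v+\sum_{v\mid\infty}n_v\log\max(|P|_v,\eta)[x].
\]
If $P(x)\neq0$, we write $\h(P(x))$ for the height of $(P_1(x):P_2(x))$, and we set
\[
s(x)=f(x)-\h(P(x))=\sum_{v\nmid\infty}n_v\log\frac{\|P\|_v}{|P|_v}[x]+\sum_{v\mid\infty}n_v\log^+\frac{\eta}{|P|_v}[x].
\]
This is a logarithmic greatest common divisor, of the kind studied for $S$-units by Corvaja and Zannier \cite{CZ}. It is Galois invariant, and nonnegative at torsion points. Our aim is the following bound.

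\begin{prop}\label{prop:gcd}
We have
\[
\sum_{v\nmid\infty}n_v\log^+\frac{\|P\|_v}{|P|_v}[t]+\sum_{v\mid\infty}n_v\log^+\frac{\eta}{|P|_v}[t]\ll\cE.
\]
\end{prop}

We will use heights of subspaces of a vector space with a given basis, with Euclidean norms at the infinite places \cite[\S2.8]{BG}. They are nonnegative, and invariant under passage to the orthogonal subspace. They do not increase under a coordinate projection: the kernel has nonnegative height, and the quotient norms dominate the norms of the image.

For a nonzero pair $Q$ of Laurent polynomials on a torus, set
\[
\m(Q)=\sum_{w\nmid\infty}n_w\log\|Q\|_w+\sum_{w\mid\infty}n_w\int\tfrac12\log(|Q_1|_w^2+|Q_2|_w^2).
\]
The Gauss lemma and \eqref{eq:szego} show that, for every finite set of characters $B$,
\begin{equation}\label{eq:subspace}
\h\big(\{(gQ_1,gQ_2):g\in\operatorname{span}B\}\big)\ge\#B\cdot\m(Q).
\end{equation}

We first treat finite groups. Write $\delta_0=\min(\delta,R)$. The next lemma is a quantitative relative of the fact that pseudo-null modules do not contribute to the growth of torsion in abelian covers \cite{Le}.

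\begin{lem}\label{lem:finite}
Let $G\subset S$ be a finite subgroup of order $N_0\le R^C$ with $\delta(G)\ge\delta_0$, and let $y$ be a torsion point. Then
\[
\sum_{x\in yG,\ P(x)\ne0}s(x)\ll N_0(\log R)^2/\delta_0.
\]
\end{lem}

\begin{proof}
Define $f'$, $\h'$ and $s'$ as before, but with the Euclidean norm of $P$ at the infinite places and with $2\eta$ in place of $\eta$. Then $s\le s'$. Translating $P$ by $y$ changes neither its support, nor its coprimality, nor $\m(P)$. We make this translation and work over a number field containing the coordinates of $y$ and of the points of $G$.

Let $\Pi$ be the half-open parallelepiped spanned by a reduced basis of the lattice of characters that are trivial on $G$. Its widths are $\gg\delta_0$. The set $B=\Pi\cap\Z^m$ is a basis of the algebra $\mathcal A$ of functions on $G$. Let $\Pi^\circ$ be the closed parallelepiped obtained by moving the facets of $\Pi$ inwards by a constant larger than the lengths of the exponents of $P$. Set $B^\circ=\Pi^\circ\cap\Z^m$ and
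\[
e=N_0-\#B^\circ\ll N_0/\delta_0.
\]
Multiplication by $P_i$ is injective on the span of $B^\circ$, because the products have their exponents in $B$. Hence it has corank at most $e$ on $\mathcal A$. The same holds modulo any finite place, after scaling $P_i$ to have Gauss norm $1$. In particular, $P$ has at most $e$ zeros in $G$.

Consider the subspace
\[
E=\{(gP_1,gP_2):g\in\mathcal A\}\subset\mathcal A^2,
\]
of dimension at least $N_0-e$. Let $\h_B(E)$ and $\h_G(E)$ be its heights for the basis $B$ and for the basis of indicator functions of points. In the latter basis $E$ is a direct sum of lines, so $\h_G(E)=\sum_{P(x)\ne0}\h'(P(x))$.

We first bound $\h_B(E)$ from below. Let $E'$ be the projection of $E$ to the coordinates in $B^\circ$. It is also the projection of the space of all pairs $(gP_1,gP_2)$ with $g$ a Laurent polynomial. Writing $\check P_i(x)=P_i(x^{-1})$, the orthogonal of $E'$ consists of the pairs $(g_1,g_2)$ supported in $B^\circ$ such that $g_1\check P_1+g_2\check P_2=0$. By coprimality, these have the form $(g\check P_2,-g\check P_1)$. Since $\Pi^\circ$ is convex and Newton polytopes are additive, the condition on $g$ is to be supported in
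\[
B'=\{b\in\Z^m:b+\operatorname{supp}(\check P_i)\subset\Pi^\circ\text{ for }i=1,2\}.
\]
This set has $N_0+O(N_0/\delta_0)$ elements. By \eqref{eq:subspace},
\begin{equation}\label{eq:hB}
\h_B(E)\ge\h(E')=\h(E'^\perp)\ge N_0\m(P)-O(N_0/\delta_0).
\end{equation}

We now compare the two heights. At an infinite place, the two norms differ by the factor $N_0^{1/2}$. At a finite place $w$, let $\mathcal O\subset\mathcal O'$ be the lattices spanned by $B$ and by the indicator functions. We measure the index of a sublattice by the inverse of the absolute value of its determinant. Then
\[
\h_G(E)-\h_B(E)=\frac{\dim E}2\log N_0-\sum_{w\nmid\infty}n_w\log[E\cap\mathcal O'^2:E\cap\mathcal O^2].
\]
By Fourier inversion, $N_0\mathcal O'\subset\mathcal O$. By the product formula, $\sum_wn_w\log[\mathcal O':\mathcal O]=\frac12N_0\log N_0$.

Fix $w$. After scaling $P$ and exchanging its components, we suppose that $1=\|P_1\|_w\ge\|P_2\|_w$. The first projection induces a map
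\[
(E\cap\mathcal O'^2)/(E\cap\mathcal O^2)\longrightarrow\mathcal O'/\mathcal O.
\]
If $(g_1,g_2)$ represents an element of its kernel, then $P_1g_2=P_2g_1\in\mathcal O$. Hence the second projection embeds this kernel into the kernel of $P_1$ on $N_0^{-1}\mathcal O/\mathcal O$. At most $e$ elementary divisors of $P_1$ on $\mathcal O$ are not units, and so
\[
[E\cap\mathcal O'^2:E\cap\mathcal O^2]\le|N_0|_w^{-e}\,[\mathcal O':\mathcal O].
\]
Summing over $w$ gives $\h_G(E)\ge\h_B(E)-\frac32e\log N_0$. With \eqref{eq:hB}, we get
\[
\sum_{P(x)\ne0}\h'(P(x))\ge N_0\m(P)-O(N_0\log R/\delta_0).
\]

On the other hand, by Lemma \ref{lem:group} and $(*)$, the average of $f'$ over the coset is $\m(P)+O((\log R)^2/\delta_0)$. The zeros of $P$ contribute $O(e\log R)$ to the sum of the values of $f'$. Subtracting proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gcd}]
At a finite place, $\log(\|P\|_v/|P|_v)\ge-C\ell_v$. Hence it is enough to show that $s(t)\ll\cE$.

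In the factorial ring $K'[Y]$, write $P|_Y=r\cdot Q$ with $Q=(Q_1,Q_2)$ coprime and $0$ in the support of $r$. Then the exponents of $Q$ lie in $B_C$. Define $f(Y)$ by replacing $[x]$ with $[Y]$ in the definition of $f$, and set
\[
h_Y=\sum_{w\nmid\infty}n_w\log\|Q\|_w+\sum_{w\mid\infty}n_w\int_{Y\cap\Sc}\log|Q|_w.
\]
For a single nonzero Laurent polynomial, the analogous sum is nonnegative, by the product formula for a coefficient at a vertex of its Newton polytope. Applying this to a component of $Q$ and to $r$, we see that $0\le h_Y\ll1$. We will show that
\begin{equation}\label{eq:two}
f(Y)-h_Y\ll R^\eps/\delta_0\qquad\text{and}\qquad h_Y-\h(P(t))\ll R^{-1/2}\log R.
\end{equation}
Since $f(t)-f(Y)\ll R^{-1/2}\log R$ by Proposition \ref{prop:equi}, the result follows by adding these three inequalities.

For the first inequality, let $G$ be the algebraic subgroup on which $\Lambda_j$ is trivial. It has $N$ components, and at least $\varphi(N)/[K:\Q]$ of them are conjugates of $Y$. Set $n_0=N\lceil R^{m+1}\rceil$. The characters that are trivial on the torsion subgroup $G[n_0]$ form the lattice $\Lambda_j+n_0\Z^m$. An element of this lattice that lies in $L$ belongs to $\Lambda_j$. Any other element has length at least $n_0/\covol(L)\ge R$. Hence $\delta(G[n_0])\ge\delta_0$.

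For a multiple $n'$ of $n_0$, we apply Lemma \ref{lem:finite} to the cosets of $G[n_0]$ in $G[n']$. Since $s$ is nonnegative and Galois invariant, we deduce that
\[
\frac1{\#(Y\cap G[n'])}\sum_{x\in Y\cap G[n'],\ P(x)\ne0}s(x)\ll\frac N{\varphi(N)}\,\frac{(\log R)^2}{\delta_0}\ll\frac{R^\eps}{\delta_0}.
\]
Let $n'\to\infty$. The zeros of $P$ have density zero, and the average of $f$ tends to $f(Y)$. The upper limit of the average of $\h(P(x))=\h(Q(x))$ is at most $h_Y$. Indeed, $|Q(x)|_w\le\|Q\|_w$ at the finite places, and $\log|Q|_w$ is a decreasing limit of continuous functions at the infinite ones. This proves the first inequality in \eqref{eq:two}.

For the second, let $V\subset E_{2R}$ be the image of the map
\[
E_R^2\longrightarrow K'[Y],\qquad(g_1,g_2)\longmapsto g_1Q_1^q+g_2Q_2^q,
\]
with the quotient norms. Its arithmetic degree is the height of the kernel. As in the proof of Lemma \ref{lem:finite}, this kernel consists of the pairs $(gQ_2^q,-gQ_1^q)$ with $g$ supported in a finite set $B'\supset B_{R-Cq}$. By \eqref{eq:subspace} and \eqref{eq:layer},
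\[
\widehat\mu(V)\ge\frac{\#B'}{2\#B_R-\#B'}\,qh_Y\ge qh_Y-O(1).
\]
By \eqref{eq:eval}, Proposition \ref{prop:slope} applies with $a_w=q\log|Q|_w$, increased by $\log2$ at the infinite places. It gives $qh_Y\le q\h(Q(t))+O(\log R)$. Since $\h(Q(t))=\h(P(t))$, this completes the proof.
\end{proof}

\section{Global heights of families and of complete intersections}\label{sec:global}

We now put the previous estimates together. We denote by $\ov H_i$ the pull-back to $(\PP^1)^m$, by the $i$-th projection, of $\mathcal O(1)$ with its canonical metrics.

\begin{thm}\label{thm:family}
Let $X$ be a proper toric variety with torus $\T$, and $\ov D_0,\dots,\ov D_d$ semipositive adelic toric divisors on $X$. Let $W\subset\T\times S$ be a geometrically irreducible closed subvariety of dimension $m+d$ that dominates $S$, and $\ov W$ its closure in $X\times(\PP^1)^m$. There is $c>0$ such that, for all $t\in S(\ov K)$ with $\h(t)\le c$ and $\delta(t)\ge1/c$, the cycle $W_t$ is defined and, for $0<\eps<1/2$,
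\[
\h_{\ov D_0,\dots,\ov D_d}(W_t)=\h_{\ov D_0,\dots,\ov D_d,\ov H_1,\dots,\ov H_m}(\ov W)+O_\eps\big(\h(t)^{1/2-\eps}+\delta(t)^{-1+\eps}\big).
\]
\end{thm}

\begin{proof}
Both heights are unchanged when $X$ is replaced by a smooth projective toric modification, and both are symmetric and multilinear in the $\ov D_i$. On such a modification, each $\ov D_i$ is a difference of semipositive toric divisors whose underlying divisors are very ample. By polarization, we are reduced to the setting of \S\ref{sec:local}, with all $\ov D_i$ equal to $\ov D$.

Take $c$ as in \eqref{eq:inU}, and set $H=\sum_vn_v\Phi_v^0$. We first prove the estimate with $H$ as the main term. If $\Theta$ is bounded, it follows from \eqref{eq:sum} and \eqref{eq:chow}. We thus suppose that $\Theta$ is large. Since $\eps$ is arbitrary, by \eqref{eq:sum} and \eqref{eq:R} it suffices to show that
\[
\sum_vn_v\big|\Phi_v[t]-\Phi_v^0\big|\ll\cE.
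\]
Set $\eta=R^{-A_0}$, with $A_0$ so large that the bounds $(*)$ for $F$ and for $P_1$ are $O(1/R)$.

For almost all $v$, the equation \eqref{eq:chow} gives $\Phi_v^0=\log\|P\|_v=0$ and $\log|P|_v\le\Phi_v\le C\ell_v$. By Proposition \ref{prop:gcd}, these places together contribute $O(\cE)$.

Let $v$ be one of the remaining finite places. By Proposition \ref{prop:finite},
\[
-C\ell_v\le\Phi_v^0-\Phi_v\le C\log^+\frac{\|F\|_v}{|F|_v}+C\ell_v.
\]
By \eqref{eq:chow}, we also have $\Phi_v^0-\Phi_v\le C+\log^+(\|P\|_v/|P|_v)$. Choose $a\in K^\times$ with $\log|a|_v\le\log\|F\|_v-1$. Using the first upper bound where $|F|_v\ge|a|_v$ and the second one elsewhere, we get
\[
|\Phi_v-\Phi_v^0|\ll\log^+\frac{\|F\|_v}{\max(|F|_v,|a|_v)}+\log^+\frac{\|P\|_v}{|P|_v}+\ell_v.
\]
The Galois average of the right-hand side is $O(\cE)$, by Proposition \ref{prop:gcd} applied to the coprime pairs $(F,a)$ and $P$.

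Let $v$ be infinite. The function $u$ of Proposition \ref{prop:infinite} is admissible, so $u[t]=\int_\Sc u+O(\cE)$ by Proposition \ref{prop:equi}. Furthermore,
\[
\mathbf 1_{\{|F|<\eta\}}\le\log\max(|F|,3\eta)-\log\max(|F|,\eta).
\]
The right-hand side is a difference of admissible functions, with integral $O(1/R)$ on $\Sc$. Hence its Galois average is $O(\cE)$. By Propositions \ref{prop:infinite}(2) and \ref{prop:gcd}, and by $(*)$, both the Galois average and the integral of $u-\Phi_v$ are $O(\cE\log R)$. The factor $\log R$ is harmless, as it is absorbed by a change of $\eps$. This proves the estimate with main term $H$.

It remains to identify $H$. By what we have shown, $\h_{\ov D}(W_t)\to H$ along a generic sequence of torsion points. By \cite[Theorem 1.2]{DHS} for the surjective morphism $\ov W\to(\PP^1)^m$, together with Yuan's equidistribution theorem \cite{Yua}, the limit along such a sequence is $\h_{\ov D,\dots,\ov D,\ov H_1,\dots,\ov H_m}(\ov W)$.
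\end{proof}

We next compute the main term for complete intersections. Let $f=\sum_bc_b\chi^b$ be nonzero, with exponents in $[0,l]^n$. Suppose that the fan of $X$ is compatible with $\NP(f)$, and let $\ov D_f$ be the semipositive adelic toric divisor with roof functions $\rho_{f,v}^\vee$ \cite{Gua}. Then $\sigma_f=\sum_bc_b\chi^b(x)t^b$ is a section of $D_f+l(H_1+\dots+H_n)$ on $X\times(\PP^1)^n$. It does not vanish identically on any $\{x\}\times(\PP^1)^n$, because the monomials at the vertices of $\NP(f)$ generate $\mathcal O(D_f)$.

\begin{lem}\label{lem:ronkin}
Let $V$ be a projective variety of dimension $e$ with a morphism to $X$, and $\ov L_1,\dots,\ov L_e$ semipositive adelic line bundles on $V$. Then the divisor of $\sigma_f$ on $V\times(\PP^1)^n$ satisfies
\[
\h_{\ov L_1,\dots,\ov L_e,\ov H_1,\dots,\ov H_n}(\dv\sigma_f)=\h_{\ov L_1,\dots,\ov L_e,\ov D_f}(V).
\]
\end{lem}

\begin{proof}
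We apply the recursive formula for heights to $\sigma_f$, with the metric of $\ov D_f+l\sum_i\ov H_i$. At each place, the measure in this formula is the product of a measure on $V$ with the Haar measure of the compact torus, or with the Gauss point at a finite place. The integral of $\log\|\sigma_f\|$ in the second variable is zero, by the definition of the Ronkin function. The left-hand side is therefore the height of $V\times(\PP^1)^n$ for the $\ov L_i$, the $\ov H_i$ and $\ov D_f+l\sum_i\ov H_i$. The terms with a repeated $\ov H_i$ vanish, because $\PP^1$ has canonical height zero. The remaining term is the right-hand side.
\end{proof}

\begin{thm}\label{thm:ci}
Let $f_1,\dots,f_k\in K[M]$ be absolutely irreducible, with $1\le k\le n$, and let $\ov D_0,\dots,\ov D_{n-k}$ be semipositive adelic toric divisors on $X$. There is $c>0$ such that the following holds for all $t\in\T^k(\ov K)$ with $\h(t)\le c$ and $\delta(t)\ge1/c$.
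\begin{enumerate}
\item If the $f_i$ are independent, then $Z(t^*f)$ is defined and its height satisfies the estimate in the theorem of the introduction.
\item Otherwise, the hypersurfaces $f_i(t_ix)=0$ have no common point in $\T$.
\end{enumerate}
\end{thm}

\begin{proof}
We suppose that $X$ is projective and that its fan is compatible with all the $\NP(f_i)$. Multiplying $f_i$ by a character replaces $\ov D_{f_i}$ by an isometric divisor, so we also suppose that the $f_i$ are polynomials.

Set $S=\T^k$, and let $W\subset\T\times S$ be defined by the equations $f_i(t_ix)=0$. The change of variables $y_i=t_ix$ identifies $W$ with $\T\times\prod_i\{f_i=0\}$. Hence $W$ is geometrically integral, of dimension $\dim S+n-k$. It dominates $S$ if and only if $Z(t^*f)\ne0$ for general $t$. By the degree formula in the introduction and Minkowski's criterion for the positivity of mixed volumes \cite[Theorem 5.1.8]{Sch}, this happens exactly when the $f_i$ are independent.

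If they are not independent, the image of $W$ lies in a hypersurface of $S$. Then (2) follows from Lemma \ref{lem:descent}, as in \eqref{eq:inU}.

If they are independent, Theorem \ref{thm:family} applies with $W_t=Z(t^*f)$, and we have to compute the height of $\ov W$. Set $V_0=X$, and let $V_i$ be the divisor of $\sigma_{f_i}$ on the cycle $V_{i-1}\times(\PP^1)^n$. Applying Lemma \ref{lem:ronkin} $k$ times, the height of $V_k$ for the $\ov D_i$ and all the $\ov H_i$ equals
\[
\h_{\ov D_0,\dots,\ov D_{n-k},\ov D_{f_1},\dots,\ov D_{f_k}}(X)=\sum_vn_v\MI_M(\vartheta_{0,v},\dots,\vartheta_{n-k,v},\rho^\vee_{f_1,v},\dots,\rho^\vee_{f_k,v}),
\]
where the equality is \cite[Theorem 5.2.5]{BPS}.

Over $S$, the fibres of $V_k\to X$ have codimension at least $k$. Hence no component of $V_k$ that meets $X\times S$ lies over $X\setminus\T$. It follows that $V_k-\ov W$ is supported where some coordinate of $(\PP^1)^{nk}$ is $0$ or $\infty$. The corresponding $\ov H_i$ is trivial there as a metrized line bundle, so $V_k$ and $\ov W$ have the same height. This proves (1).
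\end{proof}

\begin{rem}\label{rem:general}
For arbitrary nonzero $f_i$, the cycle $Z(t^*f)$ is the sum of the cycles $Z(t^*g)$, where $g=(g_1,\dots,g_k)$ runs with multiplicities over the choices of an absolutely irreducible factor $g_i$ of each $f_i$. The estimate therefore holds with the main term
\[
\sum_{g\text{ independent}}\ \sum_vn_v\MI_M(\vartheta_{0,v},\dots,\vartheta_{n-k,v},\rho^\vee_{g_1,v},\dots,\rho^\vee_{g_k,v}).
\]
Theorem \ref{thm:family} also gives the same error term for intersections of translates of subvarieties $V_1,\dots,V_k\subset\T$ of any codimension, by taking $W=\{(x,t):t_ix\in V_i\text{ for all }i\}$.
\end{rem}

\begin{rem}
Multiplying all the $t_i$ by the same torsion point changes neither $\h(t)$ nor the height of $Z(t^*f)$. Taking this point with coordinates of large distinct prime orders, we see that $\delta(t)$ can be replaced in Theorem \ref{thm:ci} by the least length of a relation that is trivial on the diagonal of $\T^k$. This corresponds to the strictness condition in \cite{GS24}.
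\end{rem}

\section{Examples}\label{sec:examples}

In this section we take $n=k=2$ and $X=\PP^1\times\PP^1$, with coordinates $x,y$. We let $\ov D_0$ be the pull-back, by the second projection, of $\mathcal O(1)$ with its canonical metrics. The height of a point is then the Weil height of its coordinate $y$.

\begin{exmpl}\label{exm:dep}
Let $f_1=x-1$ and $f_2=x-2$, which are not independent. For every torsion point $t$ we have $Z(t^*f)=0$, and so its height is zero. On the other hand, $\ov D_{f_1}$ is the canonically metrized pull-back of $\mathcal O(1)$ by the first projection. By the formula for hypersurfaces \cite[Theorem 5.12]{Gua},
\[
\sum_vn_v\MI_M(\vartheta_{0,v},\rho^\vee_{f_1,v},\rho^\vee_{f_2,v})=\h_{\ov D_0,\ov D_{f_1}}(\{2\}\times\PP^1)=\log2.
\]
Hence the independence hypothesis is necessary.
\end{exmpl}

We end with the optimality of the exponents. The product of cyclotomic polynomials of prime order that appears in the proof is borrowed from an example of Pritsker \cite{Pri}.

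\begin{prop}
Let $f_1=x-1$ and $f_2=x+y-2$. If the estimate of Theorem \ref{thm:ci}(1) holds with an error term $O(\h(t)^\beta+\delta(t)^{-\gamma})$, where $\beta,\gamma>0$, then $\beta\le1/2$ and $\gamma\le1$.
\end{prop}

\begin{proof}
For an algebraic number $\theta\ne0,2$, consider
\[
t=\big((\zeta_1,\zeta_2),(\theta\zeta_1,\zeta_3)\big),
\]
where the $\zeta_i$ are roots of unity of distinct prime orders $l_i$. Then $\h(t)=\h(\theta)$. The cycle $Z(t^*f)$ is the point $(1/\zeta_1,(2-\theta)/\zeta_3)$, which has height $\h(2-\theta)$.

Suppose first that $\theta$ has prime order $l<\min_il_i$. Then $\h(t)=0$, $\delta(t)\ge l$, and
\[
\h(2-\theta)=\frac{\log(2^l-1)}{l-1}=\log2+\frac{\log(2-2^{1-l})}{l-1}.
\]
Letting $l\to\infty$, we see that the main term is $\log2$ and that $\gamma\le1$.

Suppose now that the estimate holds with $1/2<\beta\le1$. If $\theta$ is not a root of unity, then $\delta(t)\ge\min_il_i$, which can be taken arbitrarily large. Hence
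\begin{equation}\label{eq:false}
\h(2-\theta)-\log2\ll\h(\theta)^\beta+\h(\theta)
\end{equation}
for all such $\theta$, this inequality being trivial when $\h(\theta)>c$.

For a large number $T$, let $p(z)$ be the product of $(z^l-1)/(z-1)$ over the $\pi(T)$ primes $l\le T$. Its roots $\xi$ are simple, and its degree is $e\asymp T^2/\log T$. A given cyclotomic polynomial divides $p+ap'$ for at most one value of $a$, and there are at most $2e^2$ cyclotomic polynomials of degree at most $e$. We can thus choose an integer $1\le a\le2e^2+1$ such that the monic polynomial $g=p+ap'$ has no cyclotomic factor. Its coefficients are positive, so \eqref{eq:false} applies to all of its roots $\theta$.

Since $p$ has Mahler measure $1$, Jensen's inequality on the unit circle gives
\[
\sum_\theta\h(\theta)=\int\log\Big|1+\sum_\xi\frac a{z-\xi}\Big|\le2\log\Big(1+a^{1/2}\sum_\xi\int|z-\xi|^{-1/2}\Big)\ll\log e.
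\]
On the other hand,
\[
\sum_\theta\h(2-\theta)\ge\log g(2)\ge\log p(2)\ge e\log2+\pi(T)\log(3/2).
\]
Averaging \eqref{eq:false} over the roots and using the concavity of $h\mapsto h^\beta$, we obtain
\[
\frac1T\le\frac{\pi(T)}e\ll\Big(\frac{\log e}e\Big)^\beta\ll\Big(\frac{\log T}T\Big)^{2\beta}.
\]
This is false for large $T$, and so $\beta\le1/2$.
\end{proof}

\begin{thebibliography}{DHS24}

\bibitem[AD04]{AD} F. Amoroso and S. David, \emph{Distribution des points de petite hauteur dans les groupes multiplicatifs}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{3} (2004), 325--348.

\bibitem[AV12]{AV} F. Amoroso and E. Viada, \emph{Small points on rational subvarieties of tori}, Comment. Math. Helv. \textbf{87} (2012), 355--383.

\bibitem[Ber75]{Ber} D. N. Bernstein, \emph{The number of roots of a system of equations}, Funct. Anal. Appl. \textbf{9} (1975), 183--185.

\bibitem[BG06]{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge Univ. Press, 2006.

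\bibitem[BGS94]{BGS} J.-B. Bost, H. Gillet and C. Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. \textbf{7} (1994), 903--1027.

\bibitem[BPS14]{BPS} J. I. Burgos Gil, P. Philippon and M. Sombra, \emph{Arithmetic geometry of toric varieties. Metrics, measures and heights}, Ast\'erisque \textbf{360} (2014); arXiv:1105.5584.

\bibitem[CZ05]{CZ} P. Corvaja and U. Zannier, \emph{A lower bound for the height of a rational function at $S$-unit points}, Monatsh. Math. \textbf{144} (2005), 203--224.

\bibitem[DNS17]{DNS} C. D'Andrea, M. Narv\'aez-Clauss and M. Sombra, \emph{Quantitative equidistribution of Galois orbits of small points in the $N$-dimensional torus}, Algebra Number Theory \textbf{11} (2017), 1627--1655.

\bibitem[Dem92]{Dem} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

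\bibitem[DHS24]{DHS} P. Destic, N. Hultberg and M. Szachniewicz, \emph{Continuity of heights in families and complete intersections in toric varieties}, arXiv:2412.15988.

\bibitem[DH24]{DH} V. Dimitrov and P. Habegger, \emph{Galois orbits of torsion points near atoral sets}, Algebra Number Theory \textbf{18} (2024); arXiv:1909.06051.

\bibitem[FR06]{FR} C. Favre and J. Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. \textbf{335} (2006), 311--361.

\bibitem[Gua18]{Gua} R. Gualdi, \emph{Heights of hypersurfaces in toric varieties}, Algebra Number Theory \textbf{12} (2018), 2403--2443.

\bibitem[GS24]{GS24} R. Gualdi and M. Sombra, \emph{Heights of complete intersections in toric varieties}, arXiv:2412.16308.

\bibitem[GS25]{GS25} R. Gualdi and M. Sombra, \emph{Limit heights and special values of the Riemann zeta function}, J. Exp. Math. \textbf{1} (2025), no. 2.

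\bibitem[GH17]{GH} W. Gubler and J. Hertel, \emph{Local heights of toric varieties over non-Archimedean fields}, Publ. Math. Besan\c con (2017), 5--77.

\bibitem[H\"or90]{Hor} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, third ed., North-Holland, 1990.

\bibitem[Le14]{Le} T. Le, \emph{Homology torsion growth and Mahler measure}, Comment. Math. Helv. \textbf{89} (2014), 719--757.

\bibitem[Lin24]{Lin} C. Lin, \emph{Galois orbits of torsion points over polytopes near atoral sets}, arXiv:2412.11156.

\bibitem[MS19]{MS} C. Mart\'inez and M. Sombra, \emph{An arithmetic Bern\v stein-Ku\v snirenko inequality}, Math. Z. \textbf{291} (2019), 1211--1244.

\bibitem[Mas25]{Mas} D. Masser, \emph{Height limits, equidistribution, and dilogarithms}, Atti Accad. Naz. Lincei Cl. Sci. Fis. Mat. Natur. \textbf{36} (2025), 627--651.

\bibitem[Ott26]{Ott} C. Otte, \emph{Local heights for nef toric compactified divisors}, arXiv:2610.31442.

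\bibitem[Per26]{Per} G. Y. Peralta Alvarez, \emph{Heights on toric varieties for singular metrics: Local theory}, arXiv:2601.14167; \emph{Global theory}, arXiv:2603.08243.

\bibitem[Phi91]{Phi} P. Philippon, \emph{Sur des hauteurs alternatives I}, Math. Ann. \textbf{289} (1991), 255--283.

\bibitem[Pri11]{Pri} I. E. Pritsker, \emph{Distribution of algebraic numbers}, J. Reine Angew. Math. \textbf{657} (2011), 57--80.

\bibitem[Sch14]{Sch} R. Schneider, \emph{Convex bodies: the Brunn-Minkowski theory}, second ed., Cambridge Univ. Press, 2014.

\bibitem[SUZ97]{SUZ} L. Szpiro, E. Ullmo and S. Zhang, \emph{\'Equir\'epartition des petits points}, Invent. Math. \textbf{127} (1997), 337--347.

\bibitem[Yua08]{Yua} X. Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. \textbf{173} (2008), 603--649.

\end{thebibliography}

\end{document}
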